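\documentclass[12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand\HH{\mathbb H}
\newcommand\ZZ{\mathbb Z}
\newcommand\sF{\mathcal F}
\newcommand\sN{\mathcal N}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\g{\gamma}
\newcommand\la{\lambda}
\newcommand\Om{\Omega}
\newcommand\oo{\infty}
\newcommand\lra{\leftrightarrow}
\newcommand\zb{{\bar z}}
\newcommand\he{\hat\eta}
\newcommand\hx{\hat\xi}
\newcommand\hp{\hat\psi}
\newcommand\hc{\hat\chi}
\newcommand\sd{\mathbin{\triangle}}
\newcommand\Rsup{R_{\mathrm{sup}}}
\newcommand\Rsub{R_{\mathrm{sub}}}
\DeclareMathOperator{\Tr}{Tr}

\title[The hexagonal polygon model]{An elementary derivation of the critical surface of the hexagonal polygon model}
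\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grimmett and Li located the phase transition of the three-parameter polygon model on the hexagonal lattice, using dimers, block Toeplitz determinants, and analytic continuation. We give a short, self-contained proof of their theorem. The transfer matrix that runs from one marked edge to the other is a tensor product of small matrices, and the phase is decided by the parity of a single vector. Long-range order follows by a positivity argument, which is valid at every point of the supercritical region.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A configuration of the polygon model is a family of disjoint cycles of the hexagonal lattice, wrapped onto a torus. Each edge used has weight $\al$, $\be$, or $\g$, according to its direction. Long-range order is measured by the ratio $M_n(e,f)=Z_{n,e\lra f}/Z_n$, whose numerator counts configurations having an extra path from the edge $e$ to the edge $f$. For weights less than $1$, this is a correlation function of a ferromagnetic Ising model. For general weights it is not, and the usual correlation inequalities are unavailable.

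Grimmett and Li \cite[Thm 2.5]{GL} found the critical surface for all positive weights. They pass to a dimer model, write $M_n$ in terms of Pfaffians, and identify the limit of $M_n^2$ as a Toeplitz determinant with $8\times8$ blocks. Widom's theory (see \cite{Wid}) and a study of the spectral curve show that its long-distance limit is analytic off the critical surface. The phases are then identified by analytic continuation, starting from the high-temperature Ising model and from a theorem of \cite{GL12} on the 1-2 model. We know of no other proof in the literature that covers all the weights.

The proof given here needs none of these ingredients. It uses finite-dimensional linear algebra, and the decay of the Fourier coefficients of a smooth function. We cut the torus into rows that \emph{separate} $e$ from $f$. The transfer matrix $T$ then has an orthonormal eigenbasis, and each marked edge is represented by a permutation matrix $X$ that exchanges even and odd states. In the subcritical region, $T$ has one leading eigenvector, which is even, and exponential decay is immediate. In the supercritical region it has two, $\Om_0$ and $\Om_1$, of opposite parities, and the order parameter is close to $|\langle X\Om_0,\Om_1\rangle|^2$. We bound this number from below without computing it. As a by-product, the nowhere dense exceptional set of \cite{GL} is shown to be empty.

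The tools are classical. The fermionic treatment of Ising transfer matrices is due to Kaufman \cite{Kau} and to Schultz, Mattis, and Lieb \cite{SML}; see \cite{Sam} for the counting of polygons by anticommuting variables, and \cite{NCL} for the triangular antiferromagnet. The closest calculation to ours is that of Iorgov and Lisovyy \cite{IL}, who diagonalize the general free-fermion transfer matrix by Grassmann integration, and go on to find its spin matrix elements exactly. Section \ref{sec:T} is a simple instance of such a diagonalization, and no novelty is claimed for it. The expression of long-range order through two almost degenerate eigenvectors is found in Yang \cite{Yang} and Kac \cite{Kac}.

The step that we have not seen elsewhere is the lower bound of Lemma \ref{lem:pos}, which takes the place of both the determinant asymptotics and the analytic continuation. It combines a comparison of two fermionic vacua, in the spirit of the Hilbert--Schmidt criterion of Araki and Evans \cite{AE}, with a `finite energy' estimate of the kind used in percolation \cite{NS}.

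The model and the theorem are presented in Section \ref{sec:model}. The transfer matrix is diagonalized in Section \ref{sec:T}, and the theorem is deduced in Section \ref{sec:proof}.

\section{The polygon model}\label{sec:model}

\subsection{Definition of the model}

We label the vertices of the hexagonal lattice $\HH$ as $u_{j,k}$, $v_{j,k}$, with $j,k\in\ZZ$, so that the edges of types $a$, $b$, $c$ are, respectively,
\[
\langle u_{j,k},v_{j,k}\rangle,\qquad
\langle v_{j,k},u_{j,k+1}\rangle,\qquad
\langle v_{j,k},u_{j+1,k}\rangle .
\]
These are the horizontal, NW, and NE edges of \cite{GL}. The toroidal lattice $\HH_n$ is obtained by reading $j$ and $k$ modulo $n$. Throughout, $n$ is large.

Divide each edge at its midpoint. A half-edge of type $s$ has real weight $\epsilon_s\ne0$, and we put
\[
\al=\epsilon_a^2,\qquad \be=\epsilon_b^2,\qquad \g=\epsilon_c^2 .
\]
A \emph{configuration} is a set of half-edges of $\HH_n$, called \emph{open}, and its weight is the product of their weights. Let $Z_n$ be the total weight of the configurations in which all vertices and midpoints have even degree. Define $Z_{n,e\lra f}$ in the same way, except that the midpoints of the distinct edges $e$, $f$ must have odd degree. The order parameter is
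\[
M_n(e,f)=\frac{Z_{n,e\lra f}}{Z_n}.
\]
Our edges $e$, $f$ will both have type $b$. Every configuration counted then has an even number of half-edges of each type, so we may take the $\epsilon_s$ to be positive.

\subsection{Main result}

Let
\[
\g_1=\left|\frac{1-\al\be}{\al+\be}\right|,\qquad
\g_2=\left|\frac{1+\al\be}{\al-\be}\right|,
\]
with $\g_2=\oo$ when $\al=\be$, and define the subsets
\[
\Rsup=\{\g_1<\g<\g_2\},\qquad \Rsub=\{\g<\g_1\}\cup\{\g>\g_2\}
\]
of $(0,\oo)^3$. As in \cite{GL}, we consider NW edges $e$, $f$ of $\HH$ whose midpoints are joined by a path of horizontal and NW half-edges. This means that $e$ and $f$ have the same index $j$. Their indices $k$ differ by some $m\ge1$, and the distance $|e-f|$ between their midpoints is proportional to $m$.

\begin{theorem}\label{thm:main}
Let $\al,\be,\g>0$, and let $e$, $f$, $m$ be as above.
\begin{itemize}
\item[(a)] If $\g\ne\g_1,\g_2$, the limit $M(e,f)=\lim_{n\to\oo}M_n(e,f)$ exists.
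\item[(b)] \emph{Supercritical case.} For every point of $\Rsup$, there exist $\kappa>0$ and $\rho\in[0,1)$ such that $|M(e,f)-\kappa^2|\le\rho^m$ for all $m$. Hence $\Lambda:=\lim_{|e-f|\to\oo}M(e,f)^2$ exists and is strictly positive.
\item[(c)] \emph{Subcritical case.} For every point of $\Rsub$, there exists $\rho\in[0,1)$ such that $0\le M(e,f)\le\rho^m$ for all $m$. Hence $\Lambda$ exists and equals $0$.
\end{itemize}
\end{theorem}

This contains \cite[Thm 2.5]{GL}, in which part (a) is stated for $M_n^2$, and $\Lambda>0$ is obtained off a nowhere dense subset of $\Rsup$.

\subsection{Reduction by symmetry}

Consider the four numbers $1$, $\al\be$, $\be\g$, $\g\al$. On clearing denominators, we see that $\Rsup$ is the region where each is less than the sum of the other three, and $\Rsub$ is the region where one of them exceeds the sum of the other three.

We use a symmetry observed in \cite[Thm 2.3]{GL}. Reversing the states of all half-edges of types $b$ and $c$ preserves the parity of every degree. Up to a constant factor, its effect on weights is to replace $(\al,\be,\g)$ by $(\al,\be^{-1},\g^{-1})$. This substitution therefore preserves $M_n$. It permutes the above four numbers and divides them by $\be\g$, and so it preserves $\Rsup$ and $\Rsub$ too. The same holds for the other pairs of types. We may thus arrange that $1$ is the largest of the four numbers, and we assume from now on that
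\begin{equation}\label{eq:norm}
\al\be,\ \be\g,\ \g\al\le1,\qquad U:=\al\be+\be\g+\g\al-1\ne0 .
\end{equation}
The supercritical case is $U>0$, and the subcritical case is $U<0$. We write $p=\al\g$.

\section{The transfer matrix}\label{sec:T}

\subsection{The order parameter as a ratio of traces}

The edges of types $a$ and $c$ form $n$ cycles, or \emph{rows}, one for each $k$. Write a row as $u_1,v_1,\dots,u_n,v_n$, and call the edge $\langle v_n,u_1\rangle$ its \emph{seam}. For $S,S'\subseteq\{1,\dots,n\}$, let
\begin{equation}\label{eq:T}
T(S',S)=\be^{(|S|+|S'|)/2}\sum_\omega\al^{|\omega(a)|}\g^{|\omega(c)|}.
\end{equation}
The sum is over the sets $\omega$ of edges of the row whose vertices of odd degree are the $u_j$, $j\in S$, and the $v_j$, $j\in S'$. Here $\omega(s)$ is the set of edges in $\omega$ of type $s$. The sets $S$ and $S'$ record the open half-edges of type $b$ on the two sides of the row.

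We let $T$ act on the complex exterior algebra $\sF$ with anticommuting generators $\eta_1,\dots,\eta_n$. The products $\eta_S=\prod_{j\in S}\eta_j$, taken in increasing order, are declared to be orthonormal. Let $X$ be the permutation matrix $\eta_S\mapsto\eta_{S\sd\{1\}}$. The two halves of an edge agree, except at $e$ and $f$, which we may suppose to have index $j=1$. Therefore,
\begin{equation}\label{eq:trace}
Z_n=\Tr T^n,\qquad Z_{n,e\lra f}=\Tr(XT^mXT^{n-m}).
\end{equation}

For $\nu\in\{0,1\}$, let $\sF_\nu$ be the span of the $\eta_S$ with $|S|\equiv\nu\pmod 2$. These \emph{even} and \emph{odd} subspaces are preserved by $T$ and exchanged by $X$. Let $\widetilde T$ be defined as in \eqref{eq:T}, but with weight $-\g$ on the seam, and put
\[
T_\nu=\begin{cases}T&\text{on }\sF_\nu,\\ \widetilde T&\text{on }\sF_{1-\nu}.\end{cases}
\]

\subsection{Factorization}

Adjoin further anticommuting generators $\xi_1,\dots,\xi_n$. Let $x\mapsto x^\dagger$ be the conjugate-linear map that replaces each $\eta_j$ by $\xi_j$ and reverses the order of products. The \emph{generating function} of an operator $L$ on $\sF$ is
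\[
[L]=\sum_{S,S'}L(S',S)\,\eta_{S'}\eta_S^\dagger .
\]
The rank-one operator $y\langle x,\cdot\rangle$ has generating function $yx^\dagger$, so $[L]$ may be read in any orthonormal basis. Also, $(y_1x_1^\dagger)(y_2x_2^\dagger)=(y_1y_2)(x_1x_2)^\dagger$ when $y_2x_2^\dagger$ is even. Hence a product of even generating functions, in disjoint sets of orthonormal generators, describes the tensor product of the corresponding operators.

Let $\Theta_\nu=\{z\in\mathbb C:z^n=(-1)^{\nu+1}\}$. For $z\in\Theta_\nu$, put $\he_z=n^{-1/2}\sum_jz^j\eta_j$ and $\hx_z=\he_z^\dagger$. This is a unitary change of generators. We abbreviate
\[
P_z=\be\,\he_z\hx_z,\qquad E_z=\be\,(\he_z\he_\zb-\hx_\zb\hx_z),
\]
and note that
\begin{equation}\label{eq:rules}
P_z^2=P_zE_z=0,\qquad E_\zb=-E_z,\qquad E_z^2=-2P_zP_\zb .
\end{equation}

\begin{lemma}\label{lem:fact}
We have $[T_\nu]=\prod_{z\in\Theta_\nu}F_z$, where
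\[
F_z=1-p\zb+\al P_z+\g\zb P_\zb+p\zb\,(P_zP_\zb-E_z).
\]
\end{lemma}

\begin{proof}
The parameter $\be$ only multiplies each generator by $\sqrt\be$, so we take $\be=1$. Introduce anticommuting generators $l_j$ and $r_j$ to mark the $c$-type edges at $u_j$ and $v_j$, respectively. Put $l_{n+1}=(-1)^{\nu+1}l_1$, and
\[
Q_j=l_j\xi_j+\g\eta_jr_j+\al(l_j-\xi_j)(\eta_j+\g r_j).
\]
With the index $j$ suppressed,
\[
\exp Q=1+l\xi+\g\,\eta r+\g\,l\eta r\xi+\al\,(l\eta+\g\,lr+\eta\xi+\g\,r\xi).
\]
These eight terms list the admissible states of the edge $\langle u_j,v_j\rangle$ and its four neighbours, with the weight of each $c$-type edge attached to its $r$. Every term is even, and is written in the order $l,\eta,r,\xi$.

We claim that $[T_\nu]$ is the coefficient of $\prod_jr_jl_{j+1}$ in
\begin{equation}\label{eq:gauss}
\prod_j(1+r_jl_{j+1})\exp Q_j=\exp\sum_j(r_jl_{j+1}+Q_j).
\end{equation}
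A choice of one term from each $\exp Q_j$ contributes if and only if, for every $j$, it contains both or neither of $r_j$, $l_{j+1}$. Such choices correspond to the triples $(S,S',\omega)$ of \eqref{eq:T}. To find the sign, insert the $(j+1)$th term, which is even, between the positions of $r_j$ and $\xi_j$ in the $j$th. The pairs $r_jl_{j+1}$ with $j<n$ are now adjacent, and may be removed. If the seam is closed, there remains $\eta_{S'}\eta_S^\dagger$. If it is open, there remains
\[
l_1\eta_{S'}r_n\eta_S^\dagger=(-1)^{|S'|+\nu}\,r_nl_{n+1}\,\eta_{S'}\eta_S^\dagger .
\]
This is the sign in the definition of $T_\nu$, and the claim follows.

Now put $\hat r_z=n^{-1/2}\sum_jz^jr_j$ and $\hat l_z=n^{-1/2}\sum_j\zb^jl_j$. Then $\sum_jr_jl_{j+1}=\sum_zz\hat r_z\hat l_z$, and $\prod_jr_jl_{j+1}=\prod_zz\hat r_z\hat l_z$ on taking $n$th powers. The exponent in \eqref{eq:gauss} becomes
\[
\sum_{z\in\Theta_\nu}\Bigl\{(z-p)\hat r_z\hat l_z+\hat l_z(\hx_\zb+\al\he_z)+\g(\he_\zb-\al\hx_z)\hat r_z+\al P_z\Bigr\}.
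\]
The generators $\hat r_z$, $\hat l_z$ occur in one summand only. The coefficient of $z\hat r_z\hat l_z$ in the exponential of that summand is
\[
(1+\al P_z)\bigl\{1-p\zb+\g\zb\,(\he_\zb-\al\hx_z)(\hx_\zb+\al\he_z)\bigr\}.
\]
Since $(\he_\zb-\al\hx_z)(\hx_\zb+\al\he_z)=P_\zb+\al^2P_z-\al E_z$, this equals $F_z$ by \eqref{eq:rules}.
\end{proof}

\subsection{The spectrum}

Let $\psi_j^*$ denote left multiplication by $\eta_j$, and let $\psi_j$ be its adjoint. In particular, $X=\psi_1+\psi_1^*$. These operators obey the \emph{anticommutation relations}
\[
\psi_j\psi_k+\psi_k\psi_j=0,\qquad \psi_j\psi_k^*+\psi_k^*\psi_j=\delta_{jk}.
\]
Suppose that $n$ operators $\chi_j$ on $\sF$ obey these relations and annihilate a unit vector $\Om$. It follows directly that $\|\chi_j\|=1$, and that the $2^n$ vectors $\chi_J^*\Om$ form an orthonormal basis, where $\chi_J^*=\prod_{j\in J}\chi_j^*$ in some fixed order. We write $\hp_z=n^{-1/2}\sum_j\zb^j\psi_j$, so that $\hp_z^*$ is multiplication by $\he_z$.

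\begin{proposition}\label{prop:spec}
Assume \eqref{eq:norm}. There are smooth functions $\phi$, $\tau$ on the unit circle, independent of $n$ and $\nu$, with $|\phi|=1$, $\phi(\zb)=\overline{\phi(z)}$, and $\rho:=\max|\tau|<1$, such that the following hold.
\begin{itemize}
\item[(a)] The operators
\begin{equation}\label{eq:chi}
\hc_z=\tfrac12(1+\phi(z))\,\hp_z+\tfrac12(1-\phi(z))\,\hp_\zb^*,\qquad z\in\Theta_\nu,
\end{equation}
obey the anticommutation relations, and annihilate a unit vector $\Om_\nu$.
\item[(b)] There is $\la_\nu>0$ such that, for $J\subseteq\Theta_\nu$, the vector $\hc_J^*\Om_\nu$ is an eigenvector of $T_\nu$ with eigenvalue $\la_\nu\prod_{z\in J}\tau(z)$.
\item[(c)] The vector $\Om_0$ is even. The vector $\Om_1$ is odd if $U>0$, and even if $U<0$.
\item[(d)] We have $(\la_1/\la_0)^n\to1$ as $n\to\oo$.
\end{itemize}
\end{proposition}

\begin{proof}
For $|z|=1$, let
\begin{gather*}
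A=|1-pz|^2,\qquad D=\be^2|\al+\g z|^2,\qquad g=\be p(z-\zb),\\
t=\be\bigl\{\al(1-\g^2)+\g(1-\al^2)z\bigr\},\qquad
H=\begin{pmatrix}A&-g\\ g&D\end{pmatrix}.
\end{gather*}
The matrix $H$ is Hermitian, with $AD-|g|^2=|t|^2$, and its eigenvalues differ by $|h|$, where $h=A-D+2g$. For non-real $z$ we have $g\ne0$, whence $h\ne0$. By \eqref{eq:norm},
\begin{equation}\label{eq:real}
1+p>\be|\al-\g|,\qquad 1-p\ge0,\qquad \be(\al+\g)-(1-p)=U .
\end{equation}
Thus $h(-1)>0$, and $h(1)$ has the sign of $-U$. Since $h$ never vanishes, the functions
\[
\phi=h/|h|,\qquad \la=\tfrac12(A+D+|h|),\qquad \tau=t/\la
\]
are smooth, and each is conjugated when $z$ is. The eigenvalues of $H$ are $\la$ and $|t|^2/\la<\la$, so that $|\tau|<1$. A unit eigenvector for $\la$ is $\frac12(1+\phi,\phi-1)$. The anticommutation relations for \eqref{eq:chi} follow from those for the $\hp_z$, since $\phi(\zb)=\overline{\phi(z)}=1/\phi(z)$.

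By Lemma \ref{lem:fact}, $T_\nu$ is a tensor product with one factor for each set $\{z,\zb\}\subseteq\Theta_\nu$. There are two kinds of factor.

\smallskip
\emph{Non-real $z$.} Put $y=\he_z\he_\zb$. By \eqref{eq:rules},
\[
F_zF_\zb=A+gy-gy^\dagger+Dyy^\dagger+t(z)\,\he_z\hx_z+t(\zb)\,\he_\zb\hx_\zb .
\]
This factor therefore acts as $H$ on the span of $1$ and $y$, and it multiplies $\he_z$ and $\he_\zb$ by $t(z)$ and $t(\zb)$. Let $w=\frac12(1+\phi)+\frac12(\phi-1)y$, where $\phi=\phi(z)$. By \eqref{eq:chi},
\[
\hc_zw=\hc_\zb w=0,\qquad \hc_z^*w=\he_z,\qquad \hc_\zb^*w=\phi\,\he_\zb .
\]
The vector $\hc_z^*\hc_\zb^*w$ is even and orthogonal to $w$, so it is the second eigenvector of $H$. Thus $w$, $\hc_z^*w$, $\hc_\zb^*w$, $\hc_z^*\hc_\zb^*w$ have eigenvalues $\la$, $\la\tau(z)$, $\la\tau(\zb)$, $\la\tau(z)\tau(\zb)$.

\smallskip
\emph{Real $z$.} Here $F_z=1-pz+(\al+\g z)P_z$, so $1$ and $\he_z$ are eigenvectors with eigenvalues $1-pz$ and $\be(\al+\g z)$. These numbers have squares $A$, $D$, and product $t$. By \eqref{eq:real}, the one of larger modulus is positive. It therefore equals $\sqrt\la$, and the other equals $\sqrt\la\,\tau$. If $z=1$ and $U>0$, then $\hc_z=\hp_z^*$, and we put $w=\he_z$. Otherwise $\hc_z=\hp_z$, and we put $w=1$. In both cases $\hc_zw=0$, and $w$, $\hc_z^*w$ have eigenvalues $\sqrt\la$, $\sqrt\la\,\tau$.

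\smallskip
Let $\Om_\nu$ be the product of the vectors $w$, and let $\la_\nu=\prod_{z\in\Theta_\nu}\la(z)^{1/2}$. Up to sign, $\hc_z$ and $\hc_z^*$ act only on their own factor, and this proves (a) and (b). Part (c) holds because $1\in\Theta_1\setminus\Theta_0$.

Finally, write $\log\la(z)=\sum_{k\in\ZZ}L_kz^k$, where $L_k=O(|k|^{-3})$ by smoothness. Summation over $\Theta_\nu$ gives
\[
\log\la_\nu=\tfrac12n\sum_{k\in\ZZ}(-1)^{(\nu+1)k}L_{kn}=\tfrac12nL_0+O(n^{-2}),
\]
and (d) follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Outline of proof}

In Section \ref{ssec:lead}, the traces \eqref{eq:trace} are reduced to the contributions of the leading eigenvectors. These contributions are written in Section \ref{ssec:a} as polynomials in Riemann sums, which proves part (a). Parts (b) and (c) are deduced in Section \ref{ssec:bc} from the spectral gap and a lower bound for $|\langle X\Om_0,\Om_1\rangle|$.

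\subsection{The order parameter in terms of the leading eigenvectors}\label{ssec:lead}

Let $\sN=\{\nu:\Om_\nu\in\sF_\nu\}$. By Proposition \ref{prop:spec}(c), $\sN=\{0,1\}$ if $U>0$, and $\sN=\{0\}$ if $U<0$. Put $\Gamma_\nu=T_\nu/\la_\nu$, and let $\Gamma$ be the operator that equals $\Gamma_\nu=T/\la_\nu$ on $\sF_\nu$, for $\nu=0,1$. Those vectors $\hc_J^*\Om_\nu$ that lie in $\sF_\nu$ form an orthonormal eigenbasis for $\Gamma$ on $\sF_\nu$. Consequently,
\begin{equation}\label{eq:gap}
\begin{gathered}
\text{$\Gamma$ fixes the $\Om_\nu$ with $\nu\in\sN$, and it acts on}\\
\text{their orthogonal complement with norm at most $\rho$.}
\end{gathered}
\end{equation}

Fix $m$. By \eqref{eq:trace},
\[
Z_{n,e\lra f}=\sum_{\nu=0,1}\la_\nu^{n-m}\la_{1-\nu}^m\Tr_{\sF_\nu}(X\Gamma^mX\Gamma^{n-m}),
\]
and $Z_n$ is given by the same formula with $m=0$. We evaluate the traces in the above eigenbasis. Since $\|X\Gamma^mX\|\le1$, the terms with $J\ne\varnothing$ contribute at most $(1+\rho^{n-m})^n-1$ in modulus, and this tends to $0$. By Proposition \ref{prop:spec}(d), as $n\to\oo$,
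\begin{equation}\label{eq:lead}
M_n(e,f)=\frac1{|\sN|}\sum_{\nu\in\sN}G_\nu+o(1),\qquad
G_\nu:=\langle X\Om_\nu,\Gamma^mX\Om_\nu\rangle .
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}(a)}\label{ssec:a}

Let $\nu\in\sN$. Since $\la_1/\la_0\to1$, it suffices to prove the convergence of
\begin{equation}\label{eq:word}
(\la_{1-\nu}/\la_\nu)^m\,G_\nu=\bigl\langle\Om_\nu,(XTX/\la_\nu)^m\Om_\nu\bigr\rangle .
\end{equation}

We first express $XTX$ in terms of $T_\nu$. Let $s=\psi_1^*\psi_1$, which multiplies $\eta_S$ by the indicator that $1\in S$, and define the diagonal matrices $Y=(-1)^s$ and $B=\be^{1/2-s}$. Write $T=T'+T''$, where $T'$ collects the terms of \eqref{eq:T} in which $\langle u_1,v_1\rangle$ is closed, and $T''$ those in which it is open. By the parity condition at $u_1$, we have $\widetilde TY=T'-T''$. By reversing the state of $\langle u_1,v_1\rangle$, we have $BTB=X(\al T'+\al^{-1}T'')X$. These two identities give
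\[
(1+\al^2)XTX=2\al\,BTB+(1-\al^2)X\widetilde TYX .
\]
When the right side acts on $\sF_\nu$, both $T$ and $\widetilde T$ may be replaced by $T_\nu$. Now $X$, $Y$, $B$ are polynomials in $\psi_1$, $\psi_1^*$. Therefore, \eqref{eq:word} is a linear combination of terms $\langle\Om_\nu,W\Om_\nu\rangle$, where $W$ is a word in $\psi_1$, $\psi_1^*$, $\Gamma_\nu$. The words and their coefficients do not depend on $n$.

The rest is the usual proof of Wick's rule. For a continuous function $q$ on the unit circle, let
\[
\chi^-(q)=n^{-1/2}\sum_{z\in\Theta_\nu}q(z)\hc_z,\qquad
\chi^+(q)=n^{-1/2}\sum_{z\in\Theta_\nu}q(z)\hc_z^* .
\]
We have $\psi_1=n^{-1/2}\sum_zz\hp_z$, and $\hp_z=\frac12(1+\phi(\zb))\hc_z+\frac12(1-\phi(\zb))\hc_\zb^*$ by \eqref{eq:chi}. Hence each of $\psi_1$, $\psi_1^*$ has the form $\chi^-(q)+\chi^+(q')$, with $q$, $q'$ independent of $n$. Expand $W$ accordingly, and move the letters $\chi^-$ to the right until they annihilate $\Om_\nu$, using the relations
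\begin{gather*}
\chi^-(q)\Gamma_\nu=\Gamma_\nu\chi^-(\tau q),\\
\chi^-(q)\chi^+(q')+\chi^+(q')\chi^-(q)=\frac1n\sum_{z\in\Theta_\nu}q(z)q'(z),
\end{gather*}
which hold by Proposition \ref{prop:spec}(a,\,b). A word with no letter $\chi^-$ contributes $0$ if it contains some $\chi^+$, and $1$ otherwise. Thus \eqref{eq:word} is a fixed polynomial in finitely many Riemann sums of continuous functions, and it converges.

\subsection{Proofs of Theorem \ref{thm:main}(b,\,c)}\label{ssec:bc}

Let $\kappa_n=|\langle X\Om_0,\Om_1\rangle|$, so that $\kappa_n\le1$.

\begin{lemma}\label{lem:pos}
If $U>0$, then $\kappa:=\liminf_{n\to\oo}\kappa_n>0$.
\end{lemma}

\begin{proof}
Write $\Psi=X\Om_0$. For $1\le j\le n$, let $d(j)=\min\{j,n+1-j\}$, and let $I_R=\{j:d(j)\le R\}$ be the arc of $2R$ indices centred at the seam. We call an operator \emph{$R$-local} if it is a polynomial in the $\psi_j$, $\psi_j^*$ with $j\in I_R$. We show first that a local operator can increase the overlap of $\Om_1$ with $\Psi$ by at most a bounded factor, and then that some local operator produces an overlap bounded away from $0$.

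\smallskip
\emph{Step 1.} By \eqref{eq:gap}, the powers of $\Gamma$ converge on $\sF_\nu$ to the orthogonal projection onto $\Om_\nu$. Since $\Gamma$ has non-negative entries, we may choose the phases of $\Om_0$, $\Om_1$ so that their coordinates $\Om_\nu(S)$ are non-negative. The same is then true of $\Psi$.

Let $K=\max\{\al,\al^{-1}\}\max\{\be,\be^{-1}\}\max\{\g,\g^{-1}\}$. On reversing in \eqref{eq:T} the states of the two edges between $v_j$ and $v_{j+1}$, we find that $T(S'\sd\{j,j+1\},S)\le KT(S',S)$, with indices modulo $n$. Since $T\Om_1=\la_1\Om_1$, it follows that
\[
\Om_1(S\sd\{j,j+1\})\le K\Om_1(S)\qquad\text{for all $S$ and $j$}.
\]
A set $C\subseteq I_R$ of even size is the symmetric difference of at most $2R$ such pairs, whence $\Om_1(S\sd C)\le K^{2R}\Om_1(S)$. If $L$ is $R$-local, its entry $L(S,S\sd C)$ vanishes unless $C\subseteq I_R$. Since $\Psi$ and $\Om_1$ are both odd,
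\begin{equation}\label{eq:fe}
|\langle\Psi,L\Om_1\rangle|
\le\|L\|\sum_{\substack{C\subseteq I_R\\ |C|\text{ even}}}\sum_S\Psi(S)\,\Om_1(S\sd C)
\le(2K)^{2R}\|L\|\,\kappa_n .
\end{equation}

\smallskip
\emph{Step 2.} Write $\phi(z)=\sum_k\phi_kz^k$ and $\delta(r)=\sum_{|k|\ge r}|\phi_k|$. Since $\phi$ is smooth, $\sum_r\delta(r)^2<\oo$. For $1\le j\le n$, let $\chi_{\nu,j}=n^{-1/2}\sum_{z\in\Theta_\nu}z^j\hc_z$. For each $\nu$, these operators obey the anticommutation relations and annihilate $\Om_\nu$. By \eqref{eq:chi},
\begin{equation}\label{eq:loc}
\chi_{\nu,j}=\tfrac12(\psi_j+\psi_j^*)+\tfrac12\sum_{k\in\ZZ}\phi_k(\psi_{j+k}-\psi_{j+k}^*),
\end{equation}
with the convention that $\psi_{j+n}=(-1)^{\nu+1}\psi_j$. Only terms with $|k|\ge d(j)$ can depend on $\nu$, and $\|\psi_j-\psi_j^*\|=1$. Hence $\|\chi_{1,j}-\chi_{0,j}\|\le\delta(d(j))$.

For $j\ne1$, the operator $X=\psi_1+\psi_1^*$ anticommutes with every term of \eqref{eq:loc}, including $\psi_1-\psi_1^*$. Therefore $\chi_{0,j}\Psi=0$, and so $\|\chi_{1,j}\Psi\|\le\delta(d(j))$. Choose $R\ge1$, independently of $n$, such that $2\sum_{r>R}\delta(r)^2\le\frac12$. On expanding $\Psi$ in the orthonormal basis of vectors $\chi_{1,J}^*\Om_1$, $J\subseteq\{1,\dots,n\}$, we obtain
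\[
\sum_{J\not\subseteq I_R}|\langle\Psi,\chi_{1,J}^*\Om_1\rangle|^2
\le\sum_{j\notin I_R}\sum_{J\ni j}|\langle\Psi,\chi_{1,J}^*\Om_1\rangle|^2
=\sum_{j\notin I_R}\|\chi_{1,j}\Psi\|^2\le\tfrac12 .
\]
Since $\|\Psi\|=1$, one of the $2^{2R}$ subsets $J$ of $I_R$ satisfies $|\langle\Psi,\chi_{1,J}^*\Om_1\rangle|\ge2^{-R-1}$.

\smallskip
\emph{Step 3.} In each factor of $\chi_{1,J}^*$, discard the terms of \eqref{eq:loc} with $|k|\ge N$. The resulting operator $L$ is $(R+N)$-local, and
\[
\|L-\chi_{1,J}^*\|\le(1+\delta(N))^{2R}-1\le2^{-R-2}
\]
for a suitable $N$ that does not depend on $n$ or $J$. Thus $\|L\|\le2$ and $|\langle\Psi,L\Om_1\rangle|\ge2^{-R-2}$. By \eqref{eq:fe},
\[
\kappa_n\ge2^{-R-3}(2K)^{-2(R+N)}\qquad\text{for }n>2(R+N).\qedhere
\]
\end{proof}

\noindent
\emph{Proof of Theorem \ref{thm:main}(b).}
Let $U>0$. The unit vector $X\Om_\nu$ lies in $\sF_{1-\nu}$, and its component along $\Om_{1-\nu}$ has modulus $\kappa_n$. By \eqref{eq:gap}, $|G_\nu-\kappa_n^2|\le\rho^m$ for $\nu=0,1$. Let $n\to\oo$ in \eqref{eq:lead} along a subsequence on which $\kappa_n\to\kappa$. This gives $|M(e,f)-\kappa^2|\le\rho^m$, and hence $\Lambda=\kappa^4$, which is strictly positive by Lemma \ref{lem:pos}.

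\smallskip
\noindent
\emph{Proof of Theorem \ref{thm:main}(c).}
Let $U<0$, so that $\sN=\{0\}$. The unit vector $X\Om_0$ is odd, and is therefore orthogonal to $\Om_0$. By \eqref{eq:gap}, $|G_0|\le\rho^m$. It follows by \eqref{eq:lead} that $0\le M(e,f)\le\rho^m$, and hence $\Lambda=0$. \qed

\begin{thebibliography}{99}

\bibitem{AE}
H. Araki and D. E. Evans, \emph{On a $C^*$-algebra approach to phase transition in the two-dimensional Ising model}, Comm. Math. Phys. \textbf{91} (1983), 489--503.

\bibitem{GL}
G. R. Grimmett and Z. Li, \emph{Critical surface of the hexagonal polygon model}, J. Stat. Phys. \textbf{163} (2016), 733--753, arXiv:1508.07492.

\bibitem{GL12}
G. R. Grimmett and Z. Li, \emph{Critical surface of the 1-2 model}, Int. Math. Res. Not. (2018), arXiv:1506.08406.

\bibitem{IL}
N. Iorgov and O. Lisovyy, \emph{Finite-lattice form factors in free-fermion models}, J. Stat. Mech. (2011), P04011, arXiv:1102.2145.

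\bibitem{Kac}
M. Kac, \emph{Mathematical mechanisms of phase transitions}, Statistical Physics, Phase Transitions and Superfluidity, vol.~1, Gordon and Breach, New York, 1968.

\bibitem{Kau}
B. Kaufman, \emph{Crystal statistics. II. Partition function evaluated by spinor analysis}, Phys. Rev. \textbf{76} (1949), 1232--1243.

\bibitem{NS}
C. M. Newman and L. S. Schulman, \emph{Infinite clusters in percolation models}, J. Stat. Phys. \textbf{26} (1981), 611--628.

\bibitem{NCL}
A. Nourhani, V. H. Crespi, and P. E. Lammert, \emph{Classical triangular lattice antiferromagnetic Ising model as a free-fermion/superconductor system} (2018), arXiv:1810.08857.

\bibitem{Sam}
S. Samuel, \emph{The use of anticommuting variable integrals in statistical mechanics. I}, J. Math. Phys. \textbf{21} (1980), 2806--2814.

\bibitem{SML}
T. D. Schultz, D. C. Mattis, and E. H. Lieb, \emph{Two-dimensional Ising model as a soluble problem of many fermions}, Rev. Modern Phys. \textbf{36} (1964), 856--871.

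\bibitem{Wid}
H. Widom, \emph{Asymptotic behavior of block Toeplitz matrices and determinants. II}, Adv. Math. \textbf{21} (1976), 1--29.

\bibitem{Yang}
C. N. Yang, \emph{The spontaneous magnetization of a two-dimensional Ising model}, Phys. Rev. \textbf{85} (1952), 808--816.

\end{thebibliography}

\end{document}
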